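# Velocity-aided Inertial Navigation on the Round Rotating Earth: Global Exponential Convergence and a Sharp Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer is designed for a vehicle that measures only its angular velocity, specific acceleration and ground velocity, all in the body-fixed frame. The Earth is round, oblate and rotating, and gravity depends on the unknown position. The observer recovers roll, pitch, true heading, latitude and altitude with no magnetometer, no position fix and no initial guess. Outside arbitrarily small polar caps, convergence is global, exponential and robust along every motion whose speed stays uniformly below the local speed of the Earth's rotation. No bound on the accelerations is needed. This speed limit cannot be improved by any estimator. A second observer also identifies small gyrometer and accelerometer biases.

## I. Introduction

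A vehicle deprived of satellite signals usually navigates with gyrometers, accelerometers and a velocity sensor such as a Doppler log. When the gyrometers can sense the Earth's rotation, these instruments contain information about true north and about the vehicle's position. The customary way of extracting it is a coarse alignment at a known location, followed by a Kalman filter built on linearized error equations [1], [2]. It is natural to ask whether one observer can do the whole job from any initial guess while the vehicle maneuvers freely.

For a flat non-rotating Earth, much is known. Building on the invariant observers of [3], Hua, Martin and Hamel [4] obtained almost global stability, with heading supplied by a magnetometer. Global exponential stability was then reached in [5] by letting the estimates evolve in a vector space; see also [6]. Almost global designs for velocity measured in the inertial frame are given in [7]. These results, like the local stability theory of the invariant Kalman filter for navigation [8], use a structure that comes from uniform gravity.

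Fewer results account for the actual Earth. The global observer of [9] includes its rotation, but keeps a constant gravity vector and uses known landmarks. In [10], the position on which gravity depends is provided by a satellite receiver. The gyrocompass observers of [11], [12] work at a known latitude and need a measurement of an Earth-fixed direction. The navigation literature offers in-motion alignment based on the apparent motion of gravity [13], including with an uncertain latitude [14], and observability analyses [15]. To our knowledge, no observer has been proved globally convergent for the full equations when the position is unknown. The difficulty is circular: finding north in motion requires the gravity gradient, hence the position, and finding the position requires north.

In this paper, we solve this problem for a class of gravity fields that includes the WGS-84 normal field. Everything is estimated except longitude, which is unobservable by symmetry. We prove four results:

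- The observer is stable along all motions slower than about 1 km/s (Theorem 1).
- It is globally exponentially convergent and robust under a purely geometric condition. Away from the poles, this condition holds whenever the speed stays uniformly below that of the Earth's rotation, about $465\cos(\text{latitude})$ m/s (Theorem 2).
- At exactly that speed, no estimator can always identify the hemisphere (Theorem 3).
- Small constant biases are identified from any initial guess when the linearized system is uniformly observable (Theorem 4).

## II. Preliminary Material

### A. Notation

- $\{e_1,e_2,e_3\}$ is the canonical basis of $\mathbb R^3$ and $w_\times$ is the matrix of $w\times\cdot$. Vector norms are Euclidean and $\|\cdot\|$ is the induced norm. $\mathbb B$ is the closed unit ball of $\mathbb R^3$, and $\mathrm{sat}_\theta$ is the projection onto the centered ball of radius $\theta$.
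- The Earth-fixed frame has its origin at the Earth's center and $e_3$ as polar axis. In this frame the vehicle has position $x$ and attitude $R\in SO(3)$.
- The units of length and time are chosen so that the equatorial radius and the Earth's gravitational parameter equal 1. They are 6378 km and 807 s, so the unit of speed is 7905 m/s. The Earth's rotation rate is $\Omega$, and $\Sigma\triangleq\{r:0.99\le|r|\le1.01\}$.
- $\omega$ is the angular velocity relative to inertial space and $a$ is the specific acceleration, both in body axes. For a body-frame vector, $Dw\triangleq\dot w+\omega\times w$. For a matrix, $DP\triangleq\dot P+\omega_\times P-P\omega_\times$. In inertial axes, $D$ is the ordinary derivative.

### B. System Equations and Measurements

The potential of an axisymmetric Earth with polar axis $n$ is
$$U(r,n)=\frac1{|r|}+U_p(r,n),\qquad U_p\triangleq-\sum_{l\ge2}J_l\frac{(-1)^l}{l!}(n\cdot\nabla)^l\frac1{|r|},\tag{1}$$
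where $\nabla$ acts on $r$. For $|n|=1$ this is the usual expansion in zonal harmonics. We use the same formula for all $n\in\mathbb B$. The plumb-line gravity and the gravitational gradient are
$$g(r,n)\triangleq\nabla U-\Omega^2\,n\times(n\times r),\qquad \Gamma(r,n)\triangleq\nabla^2U.\tag{2}$$
Note that $g(Sr,Sn)=Sg(r,n)$ for every orthogonal $S$. The navigation equations are [1]
$$\dot R=R\omega_\times-\Omega e_{3\times}R,\qquad \ddot x=Ra+g(x,e_3)-2\Omega\,e_3\times\dot x.\tag{3}$$
The following assumption is in force throughout.

**Assumption 1.** The Earth satisfies $0<\Omega\le0.06$ and
$$\mathcal J\triangleq\sum_{l\ge2}l(l+1)(l+2)\,|J_l|\,0.99^{-l-4}\le0.03.\tag{4}$$
The motion satisfies $x(t)\in\Sigma$ and $|\dot x(t)|\le1/8$. The signals $\omega$ and $a$ are locally integrable.

For the WGS-84 normal field, $\Omega\approx0.0588$, $J_2\approx1.083\cdot10^{-3}$ and the odd coefficients vanish. With the squared eccentricity $e^2\approx0.0067$, the even ones are [16]
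$$J_{2m}=(-1)^{m+1}\frac{3e^{2m}(1-m+5mJ_2/e^2)}{(2m+1)(2m+3)}.$$
Thus $|J_4|<2.4\cdot10^{-6}$ and $|J_l|\le e^l$, which gives $\mathcal J<0.029$. The shell $\Sigma$ contains all heights between $-40$ km and $60$ km, and the speed bound is 988 m/s.

Let $v\triangleq R^T\dot x$. The available measurements $\omega_m,a_m,v_m$ are measurable signals with
$$|\omega_m-\omega|,\ |a_m-a|,\ |v_m-v|\le\Delta\le1.\tag{5}$$
A departure of the real gravity from (2) can be added to $a$, and then counts as an accelerometer error. We write $D_m$ for $D$ with $\omega_m$ in place of $\omega$.

Rotating $(R,x)$ about $e_3$ by a constant angle changes no measurement. The quantities
$$n\triangleq R^Te_3,\qquad r\triangleq R^Tx$$
determine $(R,x)$ up to exactly this rotation. Let $d\triangleq|n\times r|$ be the distance to the polar axis, and $\gamma\triangleq g(r,n)$. Latitude and altitude are functions of $(n\cdot r,d)$. The down and east directions in body axes are $\gamma/|\gamma|$ and $n\times r/d$, and they give roll, pitch and true heading. It therefore suffices to estimate $(r,n,v,\gamma)$.

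**Lemma 1.** *One has*
$$Dn=0,\qquad Dr=\Omega\,n\times r+v,\qquad Dv=a+\gamma-\Omega\,n\times v.\tag{6}$$
*Moreover, $y\triangleq\gamma-\Omega\,n\times v$ satisfies*
$$Dv=a+y,\qquad Dy=\Omega\,a\times n+\Gamma(r,n)\,v.\tag{7}$$

*Proof.* By (3), $D(R^Tw)=\Omega\,n\times R^Tw+R^T\dot w$ for any Earth-frame vector $w$. Taking $w=e_3,x,\dot x$ gives (6). Taking $w=g(x,e_3)$ gives
$$D\gamma=\Omega\,n\times\gamma+\Gamma v-\Omega^2n\times(n\times v).$$
Subtracting $\Omega\,n\times Dv$ leaves $\Gamma v-\Omega\,n\times a$. ∎

System (7) is linear in $(v,y,n)$ apart from the term $\Gamma v$. We now express $\Gamma$ through $(\gamma,n)$.

### C. Inversion of the Gravity Field

**Lemma 2.** *There are bounded, globally Lipschitz maps $r^*$ and $\Gamma^*$ on $\mathbb R^3\times\mathbb B$ such that, for all $r\in\Sigma$, $n,\bar n\in\mathbb B$ and $\hat\gamma\in\mathbb R^3$, one has $r^*(g(r,n),n)=r$ and*
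$$\|\Gamma(r,n)-\Gamma^*(\hat\gamma,\bar n)\|\le4.6\,|g(r,n)-\hat\gamma|+0.1\,|n-\bar n|.\tag{8}$$

*Proof.* For a unit vector $w$,
$$(w\cdot\nabla)^j|r|^{-1}=(-1)^jj!\,P_j(w\cdot r/|r|)\,|r|^{-j-1},$$
and the Legendre polynomial $P_j$ is bounded by 1 on $[-1,1]$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal [17]. Hence $\|\nabla^j|r|^{-1}\|\le j!\,|r|^{-j-1}$.

For $j\le3$, the $j$-th derivative in $r$ of the $l$-th term of $U_p$ is thus at most $|J_l|\frac{(l+j)!}{l!}0.99^{-l-4}$ on $\Sigma\times\mathbb B$. A derivative in $n$ multiplies this bound by $l$. Summing over $l\ge2$,
$$|\nabla U_p|\le\tfrac{\mathcal J}8,\quad\|\nabla^2U_p\|\le\tfrac{\mathcal J}2,\quad\|\nabla^3U_p\|\le\tfrac{5\mathcal J}2,\quad\|\partial_n\nabla U_p\|\le\tfrac{\mathcal J}4,\quad\|\partial_n\nabla^2U_p\|\le\mathcal J.$$
Write $g=-r/|r|^3+h$. Adding the centrifugal term gives
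$$|h|\le0.0074,\qquad\|\partial_rh\|\le0.0186,\qquad\|\partial_nh\|\le0.015.\tag{9}$$

For $s\ne0$, let $\rho(s)$ be the point of $[0.99,1.01]$ closest to $|s|^{-1/2}$, and set
$$\mathsf r(s)\triangleq-\rho(s)\frac s{|s|},\qquad\psi(s)\triangleq\min\{1,1.01^2|s|\}.$$
If $s=-r/|r|^3$ with $r\in\Sigma$, then $\mathsf r(s)=r$ and $\psi(s)=1$. In each of the three ranges of $|s|$, differentiation gives $\psi\|\partial\mathsf r\|\le1.01^3$ and $|\nabla\psi|\le1.01^2$.

Define $\bar h(s,n)\triangleq\psi\,h(\mathsf r,n)$ and $\bar\Gamma(s,n)\triangleq\psi\,\Gamma(\mathsf r,n)$. These maps, and $\psi\mathsf r$, extend continuously by zero at $s=0$. By (9), $\bar h$ is Lipschitz with constant $0.03$ in $s$ and $0.015$ in $n$. Next,
$$\bar\Gamma=f(|s|)\Big(3\frac{ss^T}{|s|^2}-I\Big)+\psi\,\nabla^2U_p(\mathsf r,n),\qquad f\triangleq\psi\rho^{-3},$$
where $0\le f'\le1.5/0.99$ and $f/|s|\le1/0.99$. The radial and tangential derivatives of the first term are at most $2f'$ and $3f/|s|$. Its Lipschitz constant is therefore at most $3\sqrt2/0.99<4.29$. That of the second term is at most $0.075\cdot1.01^3+0.015\cdot1.01^2<0.1$. So $\bar\Gamma$ is Lipschitz with constant $4.4$ in $s$ and $0.03$ in $n$.

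Let $\hat s(\hat\gamma,\bar n)$ be the fixed point of the contraction $s\mapsto\hat\gamma-\bar h(s,\bar n)$. It is Lipschitz with constant $1/0.97$ in $\hat\gamma$ and $0.015/0.97$ in $\bar n$, and $\hat s(g(r,n),n)=-r/|r|^3$. Set $r^*\triangleq(\psi\mathsf r)(\hat s)$ and $\Gamma^*\triangleq\bar\Gamma(\hat s,\bar n)$. Then (8) holds because $4.4/0.97<4.6$ and $4.4\cdot0.015/0.97+0.03<0.1$. ∎

The two maps are easy to evaluate, since each fixed-point iteration divides the error by more than 30.

## III. Observer Design

### A. An Observer with a Gated Riccati Equation

The design has two objectives:

- O.1) stability along every admissible motion, informative or not;
- O.2) convergence from arbitrary initial estimates along informative motions, however slowly the information arrives.

**Observer 1.** Choose gains $k\ge100$, $0<k_n\le k/10$ and $\delta>0$, and consider
$$\left\{\begin{aligned}
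D_mu&=a_m+\hat y+2k(v_m-u), & D_m\hat y&=\hat\Gamma v_m+k^2(v_m-u),\\
D_mA&=k^2B-2kA, & D_mB&=a_m-A,\\
\dot M_1&=k\big(\delta^2+|v_m|^2/\Omega^2-M_1\big), & \dot M&=k(M_1-M),\\
D_m\hat n&=\frac\chi M\,PH^T(z-H\hat n), & D_mP&=\chi\Big(P-\frac{PH^THP}M\Big).
\end{aligned}\right.\tag{10}$$
Here $u,\hat y,A,B,\hat n\in\mathbb R^3$, the matrix $P$ is symmetric, $H\triangleq A_\times$ and $z\triangleq k^2(v_m-u)/\Omega$. With $\bar n\triangleq\mathrm{sat}_1(\hat n)$, the estimates are
$$\hat v\triangleq u+\frac\Omega{k^2}A\times\bar n,\quad\hat\gamma\triangleq\hat y+\Omega\,\bar n\times(v_m-B),\quad\hat r\triangleq r^*(\hat\gamma,\bar n),\quad\hat\Gamma\triangleq\Gamma^*(\hat\gamma,\bar n).\tag{11}$$
The *gate* $\chi$ and its *clock* $\tau$ are
$$\chi\triangleq k_n\min\{1,\max\{0,45\eta-1\}\},\qquad\eta\triangleq\frac{\operatorname{tr}(PH^THP)}{M(\operatorname{tr}P)^2},\qquad\tau(t)\triangleq\int_0^t\chi.\tag{12}$$

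The first line of (10) is a linear gravity observer of the kind used in [5], completed by the term $\hat\Gamma v_m$. The second line is the regressor filter of classical adaptive observers [18]. Together they give $z=Hn+\nu$, where $\nu$ is due to the error in $\hat\Gamma$ and scales with the speed. The third line measures that speed.

The last line is a least-squares estimator that runs only when the new information outweighs $\nu$. Conditional updating is an old device in adaptive control [19], and the test (12) is related to leverage-score sampling [20]. Here it keeps the gain of the loop $\hat n\to\hat\Gamma\to\nu\to\hat n$ below one along all motions.

The initial values of $u,\hat y,\hat n$ are arbitrary. Those of $(A,B,M_1,M,P)$ lie in any fixed compact subset $\mathcal K$ of $\{M_1,M\ge\delta^2,\ P>0,\ \operatorname{tr}P\le45\}$. Unless stated otherwise, the constants denoted by $C$ or hidden in $O(\cdot)$ depend only on $\Omega$, the gains and $\mathcal K$. The estimation error is
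$$\mathcal E\triangleq|v-\hat v|+|\gamma-\hat\gamma|+|r-\hat r|+|n-\hat n|.$$

One linear filter appears repeatedly in the analysis. We work in the axes obtained by integrating $\omega_m$, in which $D_m=d/dt$. For a starting time $t_0$, let
$$F[f](t)\triangleq\int_{t_0}^tk^2(t-s)e^{-k(t-s)}f(s)\,ds,\qquad G[f](t)\triangleq\int_{t_0}^t\big(1+k(t-s)\big)e^{-k(t-s)}f(s)\,ds.$$
The kernels are positive, with total masses $1$ and $2/k$. The system
$$D_m\zeta_1=k^2\zeta_2-2k\zeta_1+O(\Delta),\qquad D_m\zeta_2=f-\zeta_1+O(\Delta)\tag{13}$$
has a double pole at $-k$, and its solutions satisfy
$$(\zeta_1,\zeta_2)=(F[f],G[f])+O\big(e^{-k(t-t_0)/2}|\zeta(t_0)|+\Delta\big).\tag{14}$$
An extra input $-k^2w$ in the first equation adds $F[w]$ to $\zeta_2$. If $0\le f(s)\le e^{k(t-s)/400}f(t)$ for $s\le t$, direct integration gives
$$F[f](t)\le1.006\,f(t),\qquad G[f](t)\le(2.01/k)\,f(t).\tag{15}$$

Define $q\triangleq v-B$, $\tilde n\triangleq n-\hat n$, $\nu\triangleq z-Hn$, $\sigma\triangleq\|\Gamma-\hat\Gamma\|$, $V\triangleq\tilde n^TP^{-1}\tilde n$, and
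$$\varepsilon_1\triangleq k^2(v-u)-\Omega A\times n,\qquad\varepsilon_2\triangleq y-\hat y-\Omega B\times n,\qquad E\triangleq|\varepsilon_1|+|\varepsilon_2|+|\tilde n|.$$

**Lemma 3.** *The solutions of (10) exist for all $t\ge0$ and have the following properties.*

1. *$|A|,|B|,M\le C$, $\ C^{-1}I\le P\le45I$, and $M\ge\delta^2+F[|v_m|^2/\Omega^2]$.*
2. *The pair $(\varepsilon_1,\varepsilon_2)$ solves (13) with $f=(\Gamma-\hat\Gamma)v$. Moreover, $\nu=\varepsilon_1/\Omega+O(\Delta)$ and*
$$\dot V\le\chi\big(-V+|\nu|^2/M\big)+C\Delta\sqrt V.\tag{16}$$
3. *$\mathcal E\le C(E+\Delta)$, $\ E\le C(\mathcal E+\Delta)$, and $\dot E\le C(E+\Delta)$ almost everywhere.*
4. *There is $t_1\le C$ such that, for $t\ge t_1$,*
$$\sigma\le4.6\,|\varepsilon_2|+0.1414\,|\tilde n|+C\Delta.\tag{17}$$

*Proof.* The right-hand side of (10) is locally Lipschitz in the state. We argue on the maximal interval of existence, which the bounds in Properties 1 and 3 then show to be $[0,\infty)$.

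By (9), $|y|\le0.99^{-2}+0.0074+0.06/8<1.04$. Since $v,y,n$ are bounded, (5)–(7) give
$$D_mv=a_m+y+O(\Delta),\quad D_my=\Omega\,a_m\times n+\Gamma v+O(\Delta),\quad D_mn=O(\Delta).\tag{18}$$

*Property 1.* The pair $(-A,q)$ solves (13) with $f=y$ and the extra input $-k^2v$. Hence $A$ and $B$ are bounded and, with $t_0=0$,
$$q=F[v]+G[y]+O(e^{-kt/2}+\Delta).\tag{19}$$
The bounds on $M$ follow by solving its two linear equations. Since $\chi>0$ implies $\eta>1/45$,
$$\tfrac d{dt}\operatorname{tr}P=\chi\operatorname{tr}P\,(1-\eta\operatorname{tr}P)\le\chi\operatorname{tr}P\,(1-\operatorname{tr}P/45),$$
so $\operatorname{tr}P\le45$ at all times. Finally,
$$D_mP^{-1}=\chi\,(H^TH/M-P^{-1}).\tag{20}$$
Thus $P^{-1}$ is a convex combination of its initial value and of past values of the bounded matrix $H^TH/M$.

*Property 2.* From (10), (18) and the boundedness of $A$, $B$ and $\hat\Gamma$, we have, up to $O(\Delta)$,
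$$\begin{aligned}
D_m\varepsilon_1&=k^2\big(y-\hat y-2k(v-u)\big)-\Omega(k^2B-2kA)\times n=k^2\varepsilon_2-2k\varepsilon_1,\\
D_m\varepsilon_2&=\Omega\,a_m\times n+(\Gamma-\hat\Gamma)v-k^2(v-u)-\Omega(a_m-A)\times n=(\Gamma-\hat\Gamma)v-\varepsilon_1,\\
D_m\tilde n&=-(\chi/M)\,PH^T(H\tilde n+\nu).
\end{aligned}$$
The expression of $\nu$ follows from the definitions. The last equation and (20) yield
$$\dot V=-\chi V-\frac\chi M\big(|H\tilde n|^2+2\nu^TH\tilde n\big)+O(\Delta)|\tilde n|,$$
and completing the square gives (16).

*Properties 3 and 4.* By (11),
$$k^2(v-\hat v)=\varepsilon_1+\Omega A\times(n-\bar n),\qquad\gamma-\hat\gamma=\varepsilon_2+\Omega(n-\bar n)\times q+O(\Delta),\tag{21}$$
and $|n-\bar n|\le\min\{2,|\tilde n|\}$. With Lemma 2, this proves the two comparisons and $\sigma\le C(E+\Delta)$. The bound on $\dot E$ then follows from the three error equations above.

Since $1/8+2.08/k<0.15$, (19) gives $|q|\le0.15+C\Delta$ after some time $t_1\le C$. Inserting (21) in (8) gives (17), because $4.6\cdot0.06\cdot0.15+0.1=0.1414$. ∎

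### B. Stability Analysis for Observer 1

The first theorem establishes O.1. The error decays exponentially with respect to the clock $\tau$, which is known on board.

**Theorem 1** (All motions). *For every motion satisfying Assumption 1 and all initial estimates,*
$$\mathcal E(t)\le C\Big(e^{-\tau(t)/100}\,\mathcal E(0)+\Delta+\Delta\int_0^te^{-(\tau(t)-\tau(s))/100}\,ds\Big).\tag{22}$$

*Proof.* Let $W$ solve $\dot W=-\chi W/100+\Delta$, with any $W(0)>E(0)+100\Delta/k_n$. It suffices to prove $E\le CW$. Since $\chi\le k_n\le k/10$,
$$W\ge100\Delta/k_n,\qquad W(s)\le e^{k(t-s)/1000}\,W(t)\quad(s\le t).$$
In particular, (15) applies to $W$ and to $W^2$. By Lemma 3 and Gronwall's inequality, $E\le CW$ on $[0,t_1]$.

Fix $\bar t>t_1$ and let $Y\triangleq V/W^2$. Denote by $N$ and $Z$ the maxima of $Y$ and $\sigma/W$ on $[t_1,\bar t\,]$. On this interval, (14) with $t_0=t_1$ gives
$$\varepsilon_1=F[(\Gamma-\hat\Gamma)v_m]+O(W),\qquad\varepsilon_2=G[(\Gamma-\hat\Gamma)v]+O(W).\tag{23}$$
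Replacing $v$ by $v_m$ in the first formula costs $O(\Delta)$, because $\sigma$ is bounded.

By (15), $|\varepsilon_2|\le\big(\frac{2.01}{8k}Z+C\big)W$. Also $|\tilde n|\le\sqrt{45N}\,W$, because $P\le45I$. Hence (17) yields $Z\le0.012\,Z+0.1414\sqrt{45N}+C$, and so
$$Z\le0.961\sqrt N+C.\tag{24}$$
The Cauchy–Schwarz inequality, Lemma 3 and (15) give
$$\Omega^{-2}\big|F[(\Gamma-\hat\Gamma)v_m]\big|^2\le F\big[|v_m|^2/\Omega^2\big]\,F[\sigma^2]\le1.006\,MZ^2W^2.$$
Using $M\ge\delta^2$, (23) and (24), we obtain
$$\frac{|\nu|^2}{MW^2}\le\big(0.964\sqrt N+C\big)^2\le0.94N+C.$$
Now (16) implies, for a constant $C_1$ independent of $\bar t$,
$$\dot Y\le\chi\,(-0.98\,Y+0.94N+C_1)+\frac\Delta W\big(C_1\sqrt Y-2Y\big).$$
Thus $Y$ is nonincreasing whenever it exceeds both $(0.94N+C_1)/0.98$ and $C_1^2/4$. Therefore
$$N\le\max\big\{Y(t_1),\ (0.94N+C_1)/0.98,\ C_1^2/4\big\}.$$
Since $0.94<0.98$, it follows that $N\le C$, independently of $\bar t$. Then $Z\le C$ by (24), and $E\le CW$ by (23). ∎

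For O.2, it remains to find out when the clock advances. Let $\alpha(t)$ be a continuous determination of the vehicle's *right ascension*, that is, its longitude plus $\Omega t$. With $v_E$ the eastward ground speed,
$$\dot\alpha=\Omega+v_E/d.\tag{25}$$
We call a compact time interval a *half-turn* if $\max\alpha-\min\alpha\ge\pi$ on it.

**Assumption 2.** At all times, $d\ge\delta$ and $|v|\le2\Omega d$.

Here $\Omega d$ is the local speed of the Earth's rotation. The design parameter $\delta$ may be arbitrarily small.

**Lemma 4.** *Under Assumption 2, there are positive constants $t_2,\tau_0,c_1$, depending only on $\Omega$, the gains and $\mathcal K$, with the following property. Let $[t_a,t_b]$ be a half-turn and $I\triangleq[t_a-4,t_b+4]$. If $t_a-4\ge t_2$ and $\Delta|I|\le c_1$, then $\int_I\chi\ge\tau_0$.*

*Proof.* Let $A^\circ,B^\circ,M^\circ$ be the filter states produced by the exact signals from the same initial values, and let $q^\circ\triangleq v-B^\circ$. The filters are stable and their states are bounded, so $|A-A^\circ|+|M-M^\circ|\le C\Delta$. In this proof we use true inertial axes. There $n$ is constant and $A^\circ=\dot q^\circ-y$.

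*Step 1: a lower bound for $\eta$.* Let $P_0\triangleq P(t_a-4)$ have eigenvalues $p_1\ge p_2\ge p_3$, and let $\xi$ be a unit eigenvector for $p_1$. In an eigenbasis, any vector $w$ satisfies
$$\operatorname{tr}(P_0w_\times^Tw_\times P_0)=(p_2^2+p_3^2)w_1^2+(p_1^2+p_3^2)w_2^2+(p_1^2+p_2^2)w_3^2\ge(p_1^2+p_3^2)\,|w\times\xi|^2.$$
Moreover, $(\operatorname{tr}P_0)^2\le(2p_1+p_3)^2\le5(p_1^2+p_3^2)$. Let $\ell$ be a unit vector orthogonal to both $\xi$ and $n$. Then $|w\times\xi|\ge|\ell\cdot w|$, whence
$$\eta(A^\circ,M^\circ,P_0)\ge\frac{(\ell\cdot A^\circ)^2}{5M^\circ}.\tag{26}$$

*Step 2: pointwise estimates.* At some time $t_*$ of the half-turn, the equatorial projection of $r$ is parallel to $\ell$. Changing the sign of $\ell$ if needed, it equals $d\,\ell$. Assumption 2 gives $|\dot\alpha|\le0.18$ and $|\dot d|\le0.12\,d$. Hence, for $|t-t_*|\le4$,
$$\ell\cdot r\ge d\,\big(1-0.0162\,(t-t_*)^2\big)>0.$$

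Differentiating the axial symmetry of $h$ gives $n\times h=(\partial_rh)(n\times r)$. By (9), $|\ell\cdot h|\le|n\times h|\le0.0186\,d$. Also $\Omega|v|\le0.0072\,d$. Since $y=-r/|r|^3+h-\Omega\,n\times v$, we have $|\ell\cdot y|\le1.06\,d$ at all times, and
$$-\ell\cdot y/d\ge0.97\big(1-0.0162\,(t-t_*)^2\big)-0.026\qquad(|t-t_*|\le4).\tag{27}$$

As $d(s)\le e^{0.12(t-s)}d(t)$ for $s\le t$, and $k\ge100$, (15) applies to $d$ and $d^2$. Up to terms $O(e^{-kt/2})$, (19) for the exact signals gives $|\ell\cdot q^\circ|\le(0.12\cdot1.006+1.06\cdot0.0201)\,d$, and the third line of (10) gives $M^\circ\le\delta^2+4\cdot1.006\,d^2$. Since $d\ge\delta$, there is $t_2\le C$ such that
$$|\ell\cdot q^\circ|\le0.145\,d,\qquad M^\circ\le5.06\,d^2\qquad(t\ge t_2).\tag{28}$$

*Step 3: averaging out the accelerations.* Let $\varphi(t)\triangleq\frac14\max\{0,1-|t-t_*|/4\}$. Then $\int\varphi=1$, $\int|\dot\varphi|=1/2$ and $\int(t-t_*)^2\varphi=8/3$. Integrating by parts and using (27) and (28),
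$$\begin{aligned}
\int\frac\varphi d\,\ell\cdot A^\circ&=-\int\frac\varphi d\,\ell\cdot y-\int\Big(\frac\varphi d\Big)'\,\ell\cdot q^\circ\\
&\ge0.97\,(1-0.0432)-0.026-0.145\,(0.5+0.12)>0.81.
\end{aligned}$$
Since $|A^\circ|/d\le C$, the set $\mathcal S\triangleq\{t\in I:\ell\cdot A^\circ\ge0.8\,d\}$ has measure at least a constant $c_0>0$. By (26) and (28), on $\mathcal S$,
$$45\,\eta(A^\circ,M^\circ,P_0)\ge9\cdot0.64/5.06>1.13.$$

*Step 4: conclusion.* In inertial axes, $\|\dot P\|\le C(\chi+\Delta)$. So $\|P-P_0\|\le C(\int_I\chi+\Delta|I|)$ on $I$. The function $\eta$ is Lipschitz on the compact set given by Property 1 of Lemma 3, and $|I|\ge8$.

Hence there is $c_1>0$ such that, if both $\int_I\chi$ and $\Delta|I|$ are at most $c_1$, then $45\,\eta(A,M,P)\ge1.1$ on $\mathcal S$. In that case $\int_I\chi\ge0.1\,k_nc_0$. The claim follows with $\tau_0\triangleq\min\{c_1,0.1\,k_nc_0\}$. ∎

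We can now state the main result.

**Theorem 2** (Global convergence). *Consider System (3) and Observer 1 under Assumptions 1 and 2. For all initial estimates, the following properties hold.*

1. *If $\Delta=0$ and $\alpha$ is unbounded, then $\mathcal E(t)\to0$.*
2. *Suppose that every interval of length $T$ is a half-turn. Then there are positive $C,\beta,\Delta_0$, depending only on $T$, $\Omega$, the gains and $\mathcal K$, such that for $\Delta\le\Delta_0$,*
$$\mathcal E(t)\le C\big(e^{-\beta t}\,\mathcal E(0)+\Delta\big)\qquad(t\ge0).\tag{29}$$
3. *In particular, for each $\kappa<1$, (29) holds uniformly over all motions in $\Sigma$ with $d\ge\delta$ and*
$$|v|\le\kappa\,\Omega d.\tag{30}$$

*The observer itself depends neither on $T$ nor on $\kappa$.*

*Proof.* If $\alpha$ is unbounded, there are infinitely many half-turns whose enlarged intervals $I$ are disjoint. For $\Delta=0$, Lemma 4 gives $\tau\to\infty$, and (22) proves Property 1.

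For Property 2, take $\Delta_0\triangleq\min\{1,c_1/(T+8)\}$. After $t_2$, every interval of length $T+8$ increases $\tau$ by at least $\tau_0$. Hence
$$\tau(t)-\tau(s)\ge\tau_0\Big(\frac{t-s-t_2}{T+8}-1\Big)\qquad(t\ge s\ge0).$$
Then (22) gives (29) with $\beta=\tau_0/(100(T+8))$.

Under (30), Assumption 2 holds and (25) gives $\dot\alpha\ge(1-\kappa)\Omega$. Property 2 applies with $T=\pi/((1-\kappa)\Omega)$. ∎

**Remarks.**

1) No maneuver is required, since a vehicle at rest satisfies (30). No acceleration or rotation of the body can prevent convergence either.

2) As in [5], the estimates evolve in a vector space. The topological obstruction to global stability on $SO(3)$ therefore does not apply.

3) The longitude rate equals $(n\times r)\cdot v/d^2$. When (29) holds with $\Delta=0$, integrating its estimate gives the longitude up to an error that converges to a constant.

4) The decoupling of roll and pitch sought in [4] survives in approximate form. Let $\Delta=0$ and $|v|\le\bar v\le1/8$. Taking upper limits in (8), (14), (19) and (21), with $|n-\bar n|\le2$, gives
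$$\limsup_{t\to\infty}|\gamma-\hat\gamma|\le1.02\,\big(0.4\,\bar v/k+2\Omega(\bar v+2.08/k)\big).$$
This holds even if the gate never opens. For a speed of 10 m/s and $k=1000$, the resulting tilt error is below $0.03^\circ$.

### C. Sharpness of the Speed Limit

Condition (30) cannot be relaxed to $\kappa=1$, whatever the estimator. It is classical that a gyrocompass loses its directive force when carried westward at the speed of the Earth's rotation. The next theorem shows that the measurements themselves are then ambiguous.

**Theorem 3** (Impossibility). *Suppose that $J_l=0$ for odd $l$, as in WGS-84. Through every point of $\Sigma$ off the equatorial plane there is a motion at constant latitude with $|v|\equiv\Omega d$, and there is another such motion at the opposite latitude, for which $(\omega,a,v)$ are identical at all times. Consequently, no estimator converges along both.*

*Proof.* Take constant vectors $r\in\Sigma$ and $n$, with $|n|=1$ and $n\cdot r\ne0$. Set
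$$\omega=0,\qquad v=-\Omega\,n\times r,\qquad a=-\nabla U(r,n).$$
By (2), this is an equilibrium of (6). It corresponds to a vehicle that moves westward along a parallel and stays fixed in inertial space.

Suppose first that $d>0$. The nonzero vector $a$ lies in the plane spanned by $n$ and $r$. Let $S$ be the reflection that fixes $a$ and $n\times r$, and set $r'\triangleq Sr$, $n'\triangleq-Sn$. The potential is invariant under orthogonal maps and even in $n$, so
$$\nabla U(r',n')=S\,\nabla U(r,n)=-a.$$
Since $\det S=-1$, we also have $n'\times r'=S(n\times r)=n\times r$. Thus $(r',n',v)$ is an equilibrium of (6) with the same measurements, whereas $|r'|=|r|$ and $n'\cdot r'=-n\cdot r$.

If $d=0$, take $r'=r$ and $n'=-n$. ∎

The case $d=0$ describes two vehicles parked at opposite poles. So the poles must indeed be excluded from Property 3 of Theorem 2.

### D. Identification of the Inertial Sensor Biases

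Suppose now that the gravity model is exact, that $\omega$ is bounded, and that
$$\omega_m=\omega+b_\omega,\qquad a_m=a+b_a,\qquad v_m=v,$$
with unknown constants $b_\omega,b_a$ of norm at most 1. Observer 1 then leaves an error proportional to the biases. We remove it with a second stage linearized about the first, following the idea of the exogenous Kalman filter [21].

By (4), $g$ is of class $C^2$ on $\Sigma\times\mathbb B$. Fix a compactly supported $C^2$ extension of it to $\mathbb R^6$. With $X\triangleq(v,r,n,b_\omega,b_a)\in\mathbb R^{15}$, write (6) and $\dot b_\omega=\dot b_a=0$ as $\dot X=f(t,X)$, where $f$ is built from $\omega_m$ and $a_m$. The output $o(X)\triangleq(v,|n|^2)$ has the known value $(v_m,1)$.

**Assumption 3.** The linearization $(\partial_Xf,\partial o)$ along the true motion is uniformly observable: for some $T_o,\mu>0$, its observability Gramian on every interval of length $T_o$ is at least $\mu I$.

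This is the usual hypothesis for *local* convergence of an extended Kalman filter. It concerns only the motion, because the Jacobian involves the biases only through $\omega_m-b_\omega=\omega$.

**Observer 2.** From Observer 1, form $\bar X\triangleq(v_m,\hat r,\bar n,0,0)$, $\Lambda\triangleq\partial_Xf(t,\bar X)$ and $L\triangleq\partial o(\bar X)$. Since $\bar X$ is bounded, $\|\Lambda\|\le\bar\Lambda$ for a constant $\bar\Lambda$ independent of the biases and of the initial estimates. Choose $\lambda>2\bar\Lambda$ and $\theta>0$, set $X^\flat\triangleq\bar X+\mathrm{sat}_\theta(\hat X-\bar X)$, and let
$$\left\{\begin{aligned}
\dot{\hat X}&=f(t,X^\flat)+\Lambda(\hat X-X^\flat)+Q^{-1}L^T\big[(v_m,1)-o(X^\flat)-L(\hat X-X^\flat)\big],\\
\dot Q&=-\lambda Q-\Lambda^TQ-Q\Lambda+L^TL,\qquad Q(0)=I.
\end{aligned}\right.\tag{31}$$
The gain equation is that of the Kalman-like observer of [22].

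**Theorem 4** (Observer 2). *Suppose that Assumption 3 and the hypotheses of Property 2 of Theorem 2 hold. Then there are $\theta,\Delta_1>0$ such that, if $|b_\omega|,|b_a|\le\Delta_1$, the function $e^{\lambda t/4}|X(t)-\hat X(t)|$ is bounded, for all initial estimates in both observers.*

*Proof.* The matrix $Q$ stays positive definite, and the right-hand side for $\hat X$ grows at most linearly. So solutions exist for all times.

Given $\theta\le1$, (29) provides $\Delta_1>0$, independent of the initial estimates, such that $|X-\bar X|\le\theta$ after some finite time $t_3$. The second derivatives of $f$ and $o$ in $X$ are uniformly bounded. After $t_3$, the pair $(\Lambda,L)$ thus differs from the true linearization by $O(\theta)$. For small $\theta$, its Gramians on windows of length $T_o$ are at least $\mu I/2$.

Let $\Phi$ be the transition matrix of $\Lambda$. For $t\ge t_3+T_o$,
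$$Q(t)\ge e^{-\lambda T_o}\int_{t-T_o}^t\Phi(s,t)^TL(s)^TL(s)\,\Phi(s,t)\,ds\ge\frac\mu2\,e^{-(\lambda+2\bar\Lambda)T_o}I.$$
Since $\lambda>2\bar\Lambda$ and $L$ is bounded, $Q$ is also bounded above. Both bounds are independent of $\theta$ and of the initial estimates.

Let $\tilde X\triangleq X-\hat X$. After $t_3$, both $X$ and $X^\flat$ lie in the ball of radius $\theta$ about $\bar X$. As $X^\flat$ is the projection of $\hat X$ onto that ball, $|X-X^\flat|\le|\tilde X|$. Hence
$$f(t,X)-f(t,X^\flat)=\Lambda(X-X^\flat)+O(\theta)|\tilde X|,$$
and likewise for $o$ and $L$. For $t\ge t_3+T_o$, it follows that $\dot{\tilde X}=(\Lambda-Q^{-1}L^TL)\tilde X+O(\theta)|\tilde X|$, and therefore
$$\frac d{dt}\tilde X^TQ\tilde X=-\lambda\,\tilde X^TQ\tilde X-|L\tilde X|^2+O(\theta)|\tilde X|^2.$$
The implied constants depend neither on $\theta$ nor on the initial estimates. For small $\theta$, the right-hand side is at most $-\frac\lambda2\tilde X^TQ\tilde X$, which proves the claim. ∎

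## IV. Examples

- **Example 1 (ships and aircraft).** Take $\delta=0.03$. A ship limited to 15 m/s satisfies (30) on any route between $88^\circ$S and $88^\circ$N. An aircraft limited to 250 m/s satisfies it on any route between $57^\circ$S and $57^\circ$N. Up to $74^\circ$, the aircraft still satisfies Assumption 2, so with exact measurements Observer 1 converges unless the right ascension stays bounded forever.

- **Example 2 (steady motion along a parallel).** Here $\dot\alpha$ is constant. Among such motions satisfying Assumption 2, Observer 1 converges exponentially for every eastward or westward speed except $v_E=-\Omega d$. Off the equator, that exception is the motion of Theorem 3.

- **Example 3 (calibration at an unknown site).** Let the vehicle be parked at $d\ge\delta$. Let its inertial unit follow a smooth periodic attitude schedule that pauses at $R=I$, at a quarter turn about $e_1$, and at a quarter turn about $e_2$. We check Assumption 3.

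  Consider a solution of the linearized system, marked by primes, with zero output. Then $v'=0$ and $n\cdot n'=0$, and the velocity equation gives $\gamma'=b_a'$. Linearizing the equations for $n$ and $\gamma$ gives
  $$Dn'=b_\omega'\times n,\qquad D\gamma'=w\times\gamma+\Omega\,n\times\gamma',\qquad w\triangleq b_\omega'+\Omega n'.$$
  During a pause, $\omega=\Omega n$ and $n,\gamma$ are constant, so $w\times\gamma=0$ and $\dot w=-\Omega\,n\times w$. Since $n\times\gamma\ne0$, this forces $w=0$, hence $n\cdot b_\omega'=0$. The three pauses give three independent vectors $n$, so $b_\omega'=0$ and then $n'\equiv0$.

  Now $D\gamma'=\Omega\,n\times\gamma'$ says that $Rb_a'$ is constant. The two quarter turns have no common fixed direction, so $b_a'=0$. Finally, $r'=0$, because $\partial_rg$ is invertible by (9). The linearized system is thus observable, and uniformly so by periodicity. Theorem 4 applies.

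## V. Conclusion

Velocity-aided inertial navigation has been treated on a round, oblate and rotating Earth, with the position unknown. A single time-invariant observer is stable along all admissible motions. Away from the poles, it recovers attitude, true heading, latitude and altitude globally and exponentially whenever the vehicle is uniformly slower than the Earth's rotation. No estimator can guarantee this at the limiting speed.

The proofs give conservative rates and error margins, and no numerical evaluation is reported here. The bias result requires the biases to be small. Motions whose right ascension remains bounded without being constant are not classified, and deciding which of them are observable is left open.
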